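\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{A Short Proof for the Capacity-Equivocation Region\\ of the Gaussian MIMO Wiretap Channel}
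\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Gaussian multiple-input multiple-output (MIMO) wiretap channel with a common and a private message, whose capacity-equivocation region was found by Ekrem and Ulukus. We give a short converse proof for the entire region. The main step is to add Gaussian noise to the legitimate user's observation before enhancing it. After this step, the classical entropy power inequality suffices, and no vector extremal inequality is needed. The proof works directly on the code, has no case distinctions, and covers rectangular and singular channel matrices without a limiting argument.
\end{abstract}

\section{Introduction}

We consider a multi-antenna transmitter that is heard, in Gaussian noise, by a legitimate user and an eavesdropper. Both receivers must decode a common message of rate $R_0$. The legitimate user must also decode a private message of rate $R_1$, about which the eavesdropper should retain an equivocation rate of at least $R_e$. Csisz\'ar and K\"orner~\cite{CK} described the achievable triples $(R_0,R_1,R_e)$ in terms of auxiliary random variables. Ekrem and Ulukus~\cite{EU} showed that Gaussian superposition coding attains all of them in the Gaussian MIMO channel.

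The converse in~\cite{EU} rewrites the single-letter region in terms of public and confidential messages, and bounds a weighted sum of rates in four separate cases. One case is settled by the capacity result of~\cite{WSScommon}. The other three use channel enhancement~\cite{WSS}, and two of these also need the extremal inequality developed for compound broadcast channels in~\cite{Compound}. This handles aligned channels, and general channels are then reached by approximation.

Here, we replace these steps by a single argument. Given a code, we select a covariance matrix by one finite-dimensional maximization, which also supplies a weight $\alpha\in[0,1]$. We then \emph{degrade} the legitimate user, adding just enough noise to absorb this weight. The entropy power inequality compares the legitimate user with the degraded user, and the maximum entropy theorem compares the degraded user with the eavesdropper. These two comparisons give all the rate bounds at once. Apart from elementary properties of entropy, the converse quotes only the entropy power inequality and the minimax theorem.

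Several parts of the region have proofs of their own: i) The secrecy capacity was found in~\cite{KW,OH}, and was derived by enhancement in~\cite{LS}. ii) The part with $R_e=R_1$ was found in~\cite{LLL}, using enhancement and the inequality of~\cite{Compound}. It is also contained in~\cite{GP}, which instead uses the factorization of concave envelopes from~\cite{GN}. iii) The part with $R_0=0$ was deduced from the secrecy capacity in~\cite{LLPS}. iv) The part with $R_e=0$ is the region for degraded message sets~\cite{WSScommon}. We assume none of these results, so our proof covers them as well.

Our individual tools are known. The use of the entropy power inequality in a broadcast converse goes back to Bergmans~\cite{Bergmans}, and making it tight through proportional covariances is the idea of~\cite{WSS}. Lemma~\ref{lem:compare} is a form of the worst additive noise lemma~\cite{DC}; see also~\cite{KW}. Lemma~\ref{lem:enhance} is the enhancement of~\cite{WSS,LS}, proved here in a form that allows singular matrices. Our treatment of the sum rate extends that of~\cite{LLPS}. The closest argument is the direct proof of Liu and Viswanath~\cite{LV}, which combines enhancement, the worst noise lemma and the entropy power inequality to bound a weighted difference of two entropies. What we believe to be new is degrading the legitimate user first. If that user is enhanced immediately, as in~\cite{LLL,EU}, the bound on $R_0$ still involves the original observation. Three conditional entropies must then be controlled together, which is the role of~\cite{Compound} in those proofs.

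\section{Memoryless Wiretap Channels}

Logarithms are natural throughout. A code of length $n$ for a memoryless channel $p(y,z|x)$ has independent messages $W_0,W_1$, uniform on sets of sizes $\lceil e^{nR_0}\rceil,\lceil e^{nR_1}\rceil$. A possibly stochastic encoder maps them to $X^n$. The legitimate user estimates $(W_0,W_1)$ from $Y^n$, and the eavesdropper estimates $W_0$ from $Z^n$. A non-negative triple $(R_0,R_1,R_e)$ is achievable if, for some sequence of codes, both error probabilities vanish and
\begin{align}
R_e\leq \liminf_{n\to\infty}\frac1n H(W_1|W_0,Z^n). \label{equivocation}
\end{align}
The capacity-equivocation region is the closure of the set of achievable triples. By time-sharing, it is also their convex closure. We need only the direct half of the Csisz\'ar--K\"orner theorem.

\begin{Theo}[{\cite[Theorem~1]{CK}}]
\label{thm:CK}
Let $U\to V\to X\to(Y,Z)$ be a Markov chain. The capacity-equivocation region contains every non-negative triple with
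\begin{align}
R_e&\leq \min\{R_1,\ I(V;Y|U)-I(V;Z|U)\},\\
R_0+R_1&\leq I(V;Y|U)+\min\{I(U;Y),I(U;Z)\},\\
R_0&\leq \min\{I(U;Y),I(U;Z)\}.
\end{align}
\end{Theo}
As in~\cite{EU,LLL}, we use this theorem in its standard extension to Gaussian channels, where $X$ is required to meet the input constraint.

\section{Gaussian MIMO Wiretap Channel}

The channel has input $\bX\in\mathbb{R}^t$ and outputs
\begin{align}
\bY=\bH_Y\bX+\bN_Y,\qquad \bZ=\bH_Z\bX+\bN_Z.
\end{align}
The real matrices $\bH_Y,\bH_Z$ have $t$ columns and are otherwise arbitrary. The noise vectors are zero-mean Gaussian with covariances $\bSig_Y,\bSig_Z\succ\bzero$, and are independent of the input and across time. For a given $\bS\succeq\bzero$, codes must satisfy
\begin{align}
\frac1n\sum_{i=1}^n\mathbb{E}\big[\bX_i\bX_i^\top\big]\preceq\bS. \label{constraint}
\end{align}
We write $\mathcal{C}(\bS)$ for the capacity-equivocation region, and set
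\begin{align}
C_Y(\bK)=\frac12\log\frac{|\bH_Y\bK\bH_Y^\top+\bSig_Y|}{|\bSig_Y|},\qquad
C_Z(\bK)=\frac12\log\frac{|\bH_Z\bK\bH_Z^\top+\bSig_Z|}{|\bSig_Z|}.
\end{align}
The result to be proved is the following.\footnote{The condition $R_e\leq R_1$, which is immediate from (\ref{equivocation}), is displayed in Theorem~1 of~\cite{EU} and left implicit in Theorem~3 there.}

\begin{Theo}[{Ekrem and Ulukus~\cite[Theorem~3]{EU}}]
\label{thm:main}
A non-negative triple $(R_0,R_1,R_e)$ belongs to $\mathcal{C}(\bS)$ if and only if $R_e\leq R_1$ and
\begin{align}
R_e&\leq C_Y(\bK)-C_Z(\bK), \label{main1}\\
R_0+R_1&\leq C_Y(\bK)+\min\{C_Y(\bS)-C_Y(\bK),\ C_Z(\bS)-C_Z(\bK)\}, \label{main2}\\
R_0&\leq \min\{C_Y(\bS)-C_Y(\bK),\ C_Z(\bS)-C_Z(\bK)\} \label{main3}
\end{align}
for some $\bK$ with $\bzero\preceq\bK\preceq\bS$.
\end{Theo}

\subsection{The Region under a Power Constraint}

The same proof gives the version with a total power constraint.

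\begin{Cor}[{\cite[Corollary~1]{EU}}]
\label{cor:power}
If (\ref{constraint}) is replaced by $\frac1n\sum_i\mathbb{E}\|\bX_i\|^2\leq P$, the capacity-equivocation region is the union of $\mathcal{C}(\bS)$ over all $\bS\succeq\bzero$ with $\tr(\bS)\leq P$.
\end{Cor}

\section{Proof of Theorem~\ref{thm:main}}

For achievability, apply Theorem~\ref{thm:CK} with $V=\bX=U+T$, where $U\sim\mathcal{N}(\bzero,\bS-\bK)$ and $T\sim\mathcal{N}(\bzero,\bK)$ are independent. This is the choice made in~\cite{EU}. We now turn to the converse.

We may assume that $\bS=\bI$. Indeed, (\ref{constraint}) confines $\bX_i$ to the range of $\bS$. Hence $\bX_i=\bS^{1/2}\bX_i'$, where $\bX_i'=(\bS^{1/2})^\dagger\bX_i$ satisfies (\ref{constraint}) with $\bI$ in place of $\bS$, and $\dagger$ denotes the pseudo-inverse. We absorb $\bS^{1/2}$ into the channel matrices. A matrix $\bK$ in the set
\begin{align}
\cK=\{\bK:\bzero\preceq\bK\preceq\bI\}
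\end{align}
gives the same bounds for the new channel as $\bS^{1/2}\bK\bS^{1/2}\preceq\bS$ gives for the original one.

We describe an observation $\bH\bX+\bN$, with $\bN\sim\mathcal{N}(\bzero,\bSig)$, by its \emph{Gram matrix} $\bQ=\bH^\top\bSig^{-1}\bH$. Multiplying the observation by $\bH^\top\bSig^{-1}$ gives a sufficient statistic for $\bX$, with conditional law $\mathcal{N}(\bQ\bX,\bQ)$. Thus, the information that the observation carries about the input or the messages depends on $(\bH,\bSig)$ only through $\bQ$. We write $\bY_{\bQ}$ for any observation with Gram matrix $\bQ\succeq\bzero$, and define
\begin{align}
g_{\bQ}(\bK)=\frac12\log|\bI+\bQ\bK|=\frac12\log\frac{|\bH\bK\bH^\top+\bSig|}{|\bSig|}. \label{gdef}
\end{align}
This function is concave and non-decreasing in $\bK\succeq\bzero$, and
\begin{align}
2\nabla g_{\bQ}(\bK)=\bH^\top(\bH\bK\bH^\top+\bSig)^{-1}\bH=(\bI+\bQ\bK)^{-1}\bQ=\bQ(\bI+\bK\bQ)^{-1}. \label{gradient}
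\end{align}
Let $\bA$ and $\bB$ be the Gram matrices of $\bY$ and $\bZ$, so that $g_{\bA}=C_Y$ and $g_{\bB}=C_Z$.

For a fixed code, we define
\begin{align}
f(\bQ)=\frac1n I(W_1;\bY_{\bQ}^n|W_0),\qquad F(\bQ)=\frac1n I(\bX^n;\bY_{\bQ}^n|W_0).
\end{align}
Data processing gives $f\leq F$. We will show that, for every code, some $\bK\in\cK$ satisfies
\begin{align}
g_{\bA}(\bK)\leq F(\bA),\qquad g_{\bB}(\bK)\leq F(\bB),\qquad f(\bA)-f(\bB)\leq g_{\bA}(\bK)-g_{\bB}(\bK). \label{goal}
\end{align}
We first check that this is enough, and then construct $\bK$.

\subsection{From (\ref{goal}) to the Rate Bounds}

Consider a sequence of codes achieving $(R_0,R_1,R_e)$. By Fano's inequality, there is a sequence $\epsilon_n\to0$ such that, for $\bQ\in\{\bA,\bB\}$,
\begin{align}
R_0-\epsilon_n&\leq \frac1nI(W_0;\bY_{\bQ}^n)=\frac1nI(\bX^n;\bY_{\bQ}^n)-F(\bQ)\leq g_{\bQ}(\bI)-F(\bQ), \label{fano0}\\
R_1-\epsilon_n&\leq f(\bA), \label{fano1}\\
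R_e-\epsilon_n&\leq f(\bA)-f(\bB), \label{fanoe}
\end{align}
where (\ref{fano0}) uses the maximum entropy theorem, and (\ref{fanoe}) uses $H(W_1|W_0,\bZ^n)=H(W_1)-nf(\bB)$. By (\ref{goal}), the bounds (\ref{fanoe}) and (\ref{fano0}) give (\ref{main1}) and (\ref{main3}) to within $\epsilon_n$. Adding (\ref{fano0}) and (\ref{fano1}), and using $f\leq F$, we get
\begin{align}
R_0+R_1-2\epsilon_n\leq g_{\bQ}(\bI)+f(\bA)-f(\bQ)\leq g_{\bQ}(\bI)+g_{\bA}(\bK)-g_{\bQ}(\bK),
\end{align}
where the last step is trivial for $\bQ=\bA$ and is part of (\ref{goal}) for $\bQ=\bB$. This is (\ref{main2}) to within $2\epsilon_n$. The matrix $\bK$ depends on $n$, but $\cK$ is compact, so a convergent subsequence gives the converse of Theorem~\ref{thm:main}.

For Corollary~\ref{cor:power}, apply these bounds to each code with $\bS$ equal to the left side of (\ref{constraint}). In the original coordinates, the pairs $(\bK,\bS)$ lie in the compact set given by $\bzero\preceq\bK\preceq\bS$ and $\tr(\bS)\leq P$, and we again pass to a subsequence.

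\subsection{Proof of (\ref{goal})}
\label{sec:core}

We use three lemmas. The first compares two observations whose Gram matrices are ordered.

\begin{Lem}
\label{lem:compare}
If $\bzero\preceq\bQ\preceq\bQ'$, then
\begin{align}
0\leq f(\bQ')-f(\bQ)\leq F(\bQ')-F(\bQ)\leq g_{\bQ'}(\bI)-g_{\bQ}(\bI).
\end{align}
\end{Lem}
Appendix~\ref{app:compare} contains the proof. The other two lemmas concern matrices only. We call $\bK\in\cK$ \emph{stationary} for a smooth function $\phi$ if
\begin{align}
\tr\big(\nabla\phi(\bK)(\bK'-\bK)\big)\leq0\quad\text{for all }\bK'\in\cK. \label{stationary}
\end{align}
Since $\cK$ is convex, every maximizer of $\phi$ over $\cK$ is stationary.

\begin{Lem}
\label{lem:choose}
For every $c\geq0$, there are $\bK\in\cK$ and $\alpha\in[0,1]$ such that $\bK$ is stationary for $\alpha g_{\bA}-g_{\bB}$ and
\begin{align}
\alpha\,[c-g_{\bA}(\bK)]=c-g_{\bA}(\bK)\geq0. \label{slack}
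\end{align}
\end{Lem}

\begin{Lem}
\label{lem:enhance}
Let $\bD\succeq\bzero$, and let $\bK$ be stationary for $g_{\bD}-g_{\bB}$. Then there is a matrix $\bE$ with $\bE\succeq\bD$, $\bE\succeq\bB$ and
\begin{align}
g_{\bE}(\bI)-g_{\bB}(\bI)=g_{\bD}(\bK)-g_{\bB}(\bK). \label{enhance}
\end{align}
\end{Lem}
They are proved in Appendices~\ref{app:choose} and~\ref{app:enhance}.

We take $\bK$ and $\alpha$ from Lemma~\ref{lem:choose} with $c=F(\bA)$. The first inequality in (\ref{goal}) then holds by (\ref{slack}). To apply Lemma~\ref{lem:enhance}, we must remove the weight $\alpha$, and we do so by degrading the legitimate user. Let
\begin{align}
\bar{\bY}=\sqrt{\alpha}\,\bY+\sqrt{1-\alpha}\,\bG,\qquad \bG\sim\mathcal{N}(\bzero,\bGam),\qquad \bGam=\bH_Y\bK\bH_Y^\top+\bSig_Y,
\end{align}
where $\bG$ is drawn independently at each channel use. This observation has gain $\sqrt{\alpha}\,\bH_Y$ and noise covariance $\alpha\bSig_Y+(1-\alpha)\bGam\succeq\bSig_Y$. Hence its Gram matrix $\bD$ satisfies $\bD\preceq\bA$. For an input of covariance $\bK$, the outputs $\bY$ and $\bar{\bY}$ would have the same covariance $\bGam$. Therefore, (\ref{gradient}) and (\ref{gdef}) give
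\begin{align}
\nabla g_{\bD}(\bK)&=\alpha\nabla g_{\bA}(\bK), \label{absorb}\\
n[F(\bA)-g_{\bA}(\bK)]&=h(\bY^n|W_0)-h(\bG^n), \label{gapA}\\
n[F(\bD)-g_{\bD}(\bK)]&=h(\bar{\bY}^n|W_0)-h(\bG^n), \label{gapD}
\end{align}
where the noise entropies cancel in (\ref{gapA}) and in (\ref{gapD}).

We first compare the degraded user with the legitimate user. The entropy power inequality, in its linear form~\cite{Lieb,DCT}, states that
\begin{align}
h\big(\sqrt{\alpha}\,\bT_1+\sqrt{1-\alpha}\,\bT_2\big)\geq\alpha h(\bT_1)+(1-\alpha)h(\bT_2)
\end{align}
for $\alpha\in[0,1]$ and independent random vectors of equal dimension with finite second moments and finite entropies. We apply it to $\bY^n$ and $\bG^n$ given each value of $W_0$, and average. In view of (\ref{gapA})--(\ref{gapD}), the result is
\begin{align}
F(\bD)-g_{\bD}(\bK)\geq\alpha\,[F(\bA)-g_{\bA}(\bK)]=F(\bA)-g_{\bA}(\bK)\geq0, \label{epi}
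\end{align}
where the last two steps are (\ref{slack}).

We next compare the degraded user with the eavesdropper. By (\ref{absorb}), $\bK$ is stationary for $g_{\bD}-g_{\bB}$, so Lemma~\ref{lem:enhance} provides a matrix $\bE$. Lemma~\ref{lem:compare}, applied to $\bD\preceq\bE$ and to $\bB\preceq\bE$, together with (\ref{enhance}), gives
\begin{align}
F(\bD)-F(\bB)&\leq F(\bE)-F(\bB)\leq g_{\bD}(\bK)-g_{\bB}(\bK), \label{bigF}\\
f(\bD)-f(\bB)&\leq f(\bE)-f(\bB)\leq g_{\bD}(\bK)-g_{\bB}(\bK). \label{smallf}
\end{align}

From (\ref{bigF}) and (\ref{epi}), we have $F(\bB)-g_{\bB}(\bK)\geq F(\bD)-g_{\bD}(\bK)\geq0$, which is the second inequality in (\ref{goal}). For the third,
\begin{align}
f(\bA)-f(\bB)&=[f(\bA)-f(\bD)]+[f(\bD)-f(\bB)]\\
&\leq[F(\bA)-F(\bD)]+[g_{\bD}(\bK)-g_{\bB}(\bK)] \label{last1}\\
&\leq g_{\bA}(\bK)-g_{\bB}(\bK), \label{last2}
\end{align}
where (\ref{last1}) follows from Lemma~\ref{lem:compare} for $\bD\preceq\bA$ and from (\ref{smallf}), and (\ref{last2}) follows from (\ref{epi}). This proves (\ref{goal}), and with it Theorem~\ref{thm:main}.

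\section{Conclusions}

We gave a direct converse for the capacity-equivocation region of the Gaussian MIMO wiretap channel. The common message enters the underlying matrix problem through a single weight, and adding noise at the legitimate user removes this weight. What remains is the entropy power inequality and the enhancement step already needed for the secrecy capacity alone. Both apply at any block length, so no single-letter outer bound is required.

\appendix

\section{Proof of Lemma~\ref{lem:compare}}
\label{app:compare}

Let $\bT=(\bQ'-\bQ)^{1/2}\bX+\bN'$, where $\bN'$ is independent standard Gaussian noise. The pair $(\bY_{\bQ},\bT)$ has Gram matrix $\bQ'$. By the chain rule,
\begin{align}
n[f(\bQ')-f(\bQ)]&=I(W_1;\bT^n|\bY_{\bQ}^n,W_0),\\
n[F(\bQ')-F(\bQ)]&=I(\bX^n;\bT^n|\bY_{\bQ}^n,W_0)=h(\bT^n|\bY_{\bQ}^n,W_0)-nh(\bN').
\end{align}
The first two inequalities of the lemma follow, because $(W_0,W_1,\bY_{\bQ}^n)\to\bX^n\to\bT^n$ is a Markov chain.

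For the third, let $(\bY^*,\bT^*)$ be the same pair of observations for the input $\bX^*\sim\mathcal{N}(\bzero,\bI)$, and write $\mathbb{E}[\bT^*|\bY^*]=\bL\bY^*$. The vector $\bT_i-\bL\bY_{\bQ,i}$ is a fixed linear function of $\bX_i$ plus independent zero-mean noise. By (\ref{constraint}), its second moment matrix, averaged over $i$, is at most the covariance of $\bT^*-\bL\bY^*$. The maximum entropy theorem and the concavity of $\log|\cdot|$ give
\begin{align}
\frac1nh(\bT^n|\bY_{\bQ}^n,W_0)\leq\frac1n\sum_{i=1}^nh(\bT_i-\bL\bY_{\bQ,i})\leq h(\bT^*-\bL\bY^*)=h(\bT^*|\bY^*).
\end{align}
Subtracting $h(\bN')$, we obtain $F(\bQ')-F(\bQ)\leq I(\bX^*;\bT^*|\bY^*)=g_{\bQ'}(\bI)-g_{\bQ}(\bI)$.

\section{Proof of Lemma~\ref{lem:choose}}
\label{app:choose}

Let $\bK$ maximize $\min\{g_{\bA},c\}-g_{\bB}$ over $\cK$. We may assume that $g_{\bA}(\bK)\leq c$: otherwise, scale $\bK$ down until $g_{\bA}(\bK)=c$, which does not increase $g_{\bB}$. Let $\ell$ be the affine function tangent to $g_{\bB}$ at $\bK$. By concavity, $\ell\geq g_{\bB}$ with equality at $\bK$. Hence $\bK$ also maximizes
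\begin{align}
\min\{g_{\bA},c\}-\ell=\min_{0\leq\beta\leq1}\phi_\beta,\qquad\text{where}\quad \phi_\beta=\beta g_{\bA}+(1-\beta)c-\ell.
\end{align}
The function $\phi_\beta(\bK')$ is continuous, concave in $\bK'$ and affine in $\beta$, and both variables range over compact convex sets. Under these conditions, the minimax theorem~\cite{Sion} allows the maximum and the minimum to be exchanged. Thus, for some $\alpha\in[0,1]$,
\begin{align}
\max_{\bK'\in\cK}\phi_\alpha(\bK')=\min_{0\leq\beta\leq1}\phi_\beta(\bK).
\end{align}
The number $\phi_\alpha(\bK)$ lies between the two sides, so it equals both. Equality with the left side shows that $\bK$ maximizes $\phi_\alpha$. Since $\nabla\ell=\nabla g_{\bB}(\bK)$, it follows that $\bK$ is stationary for $\alpha g_{\bA}-g_{\bB}$. Equality with the right side reads $\alpha g_{\bA}(\bK)+(1-\alpha)c=g_{\bA}(\bK)$, which gives (\ref{slack}).

\section{Proof of Lemma~\ref{lem:enhance}}
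\label{app:enhance}

Using (\ref{gradient}), we split the symmetric matrix $2\nabla(g_{\bD}-g_{\bB})(\bK)$ into its positive and negative parts:
\begin{align}
(\bI+\bD\bK)^{-1}\bD-\bB(\bI+\bK\bB)^{-1}=\bM_+-\bM_-, \label{split}
\end{align}
where $\bM_+,\bM_-\succeq\bzero$ and $\bM_-\bM_+=\bzero$. In (\ref{stationary}), take $\bK'$ to be the orthogonal projection onto the range of $\bM_+$. This gives $\tr(\bM_+(\bI-\bK))+\tr(\bM_-\bK)\leq0$. The trace of a product of two positive semi-definite matrices is non-negative, and is zero only if the product is zero. Hence
\begin{align}
\bM_+\bK=\bK\bM_+=\bM_+,\qquad \bM_-\bK=\bK\bM_-=\bzero. \label{support}
\end{align}
Set $\bE=\bD+\bM_-\succeq\bD$. Multiplying (\ref{split}) by $\bI+\bD\bK$ on the left and by $\bI+\bK\bB$ on the right, and using (\ref{support}), we get
\begin{align}
\bD-\bB=(\bI+\bD)\bM_+(\bI+\bB)-\bM_-.
\end{align}
Since $\bM_-\bM_+=\bzero$, this says that $\bE-\bB=(\bI+\bE)\bM_+(\bI+\bB)$, or equivalently,
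\begin{align}
(\bI+\bB)^{-1}-(\bI+\bE)^{-1}=\bM_+\succeq\bzero. \label{inverse}
\end{align}
Therefore $\bE\succeq\bB$. Finally, by (\ref{inverse}) and $\bM_+(\bI-\bK)=\bzero$, the matrix
\begin{align}
(\bI+\bQ)^{-1}(\bI+\bQ\bK)=\bK+(\bI+\bQ)^{-1}(\bI-\bK)
\end{align}
is the same for $\bQ=\bE$ as for $\bQ=\bB$. Taking determinants gives $g_{\bE}(\bK)-g_{\bE}(\bI)=g_{\bB}(\bK)-g_{\bB}(\bI)$. Since $\bE\bK=\bD\bK$ by (\ref{support}), we have $g_{\bE}(\bK)=g_{\bD}(\bK)$, and (\ref{enhance}) follows.

\end{document}
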